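\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}

\title{Exact Effective Anisotropy in Rotating White Dwarfs and Non-Perturbative Bounds on Their Mass and Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A uniformly rotating cold white dwarf can be modelled in one dimension by replacing the
centrifugal force with the effective anisotropy $\Delta_{\rm rot}=\frac13\rho\Omega^2r^2$.
We prove that this reduced model yields bounds on the full Newtonian problem, for any rotation
rate and any stellar shape. In terms of the volume radius, every self-consistent equilibrium
obeys the anisotropic hydrostatic equation exactly, with $\Delta>\Delta_{\rm rot}$. Below the
Chandrasekhar mass, a reduced model of the same mass and spin always exists, and each of its mass
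shells lies strictly between those of the static star and the true star. At fixed central density,
the true mass exceeds the reduced mass whenever an explicit one-dimensional diagnostic is at most
unity. A family of reduced models with a uniform core gives a lower bound with no such restriction.
For sufficiently small $f=\Omega/\Omega_{K,0}$ we also bound the error from both sides: the reduced
model underestimates the rotational mass shift by a fraction between $\Omega^2/(2\pi G\rho_c)$ and
$\frac{25}{24}f^2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The structure of a cold, non-rotating white dwarf (WD) is fixed by electron degeneracy and is
understood with full mathematical control \cite{Chandra1939,LiebYau}. Most isolated WDs rotate
slowly, but periods near one minute are observed \cite{Hermes,Kilic}. Rotation is expected to
enlarge a star of given mass and to raise the mass supported at a given central density.

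Quantifying these effects is a multidimensional free-boundary problem. It has been treated
numerically \cite{James,Hachisu}, by expansions in the spin
\cite{Milne,Chandra1933,Hartle,Zharkov,Boshkayev}, and by prescribing Roche-like or spheroidal
level surfaces \cite{KT,EndalSofia,Staelen}. The accuracy of these approximations at finite spin
is assessed numerically. Rigorous work has addressed existence
\cite{AuchmutyBeals,JangMakino,StraussWu}, estimates of the size of the support
\cite{FriedmanTurkington,ChanilloLi}, and stability \cite{Wang,ChengLinWang}.

Muratkhan, Taukenova, Toktarbay and Quevedo \cite{MTTQ} recently wrote the angle-averaged
centrifugal force as an effective pressure anisotropy,
\begin{equation}
\Delta_{\rm rot}(r)=\tfrac13\rho(r)\Omega^2r^2 .
\label{eq:Drot}
\end{equation}
They measured the spin by $f=\Omega/\Omega_{K,0}$, where $\Omega_{K,0}^2=GM_0/R_0^3$ refers to the
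static star with the same central density $\rho_c$. For $f\le0.35$ they found numerically that the
reduced mass $M_{\rm 1D}$ and radius $R_{\rm 1D}$ increase with $f$. Their range of applicability
rests on working thresholds, and calibration against self-consistent equilibria was left for
future work. Classical perturbation theory shows that the reduced equation is correct at order
$\Omega^2$ \cite{Milne,Chandra1933}, but it gives no inequality at finite spin.

Here we compare the reduced model directly with the exact solutions. Consider any uniformly rotating
equilibrium, with mass $M$, maximum density $\rho_c$ and volume-equivalent radius $R_{\rm vol}$.
If $M$ is below the Chandrasekhar mass $M_{\rm Ch}$, a reduced model with the same $(M,\Omega)$
exists, and the most compact such model satisfies
\begin{equation}
R_{\rm static}(M)<R_{\rm 1D}(M,\Omega)<R_{\rm vol}.
\label{eq:main1}
\end{equation}
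The same ordering holds for every mass shell, and the densities are ordered in the opposite sense.
At fixed central density we prove
\begin{equation}
M>M_{\rm 1D}(\rho_c,\Omega)
\label{eq:main2}
\end{equation}
under a condition that is checked on the reduced model alone. We also give two lower bounds on $M$
that need no condition. None of these results assumes slow rotation, axisymmetry or stability.
Finally, along the slowly rotating branch at any $\rho_c$, and for sufficiently small $f>0$,
\begin{equation}
\frac{\Omega^2}{2\pi G\rho_c}<\frac{M-M_{\rm 1D}}{M_{\rm 1D}-M_0}<\frac{25}{24}f^2 .
\label{eq:main3}
\end{equation}

Several ingredients are known. The use of level surfaces labelled by their volume is due to
Kippenhahn and Thomas \cite{KT}, and the flux identity behind it is that of Poincar\'e's bound on
the spin \cite{Tassoul}. Combining such an identity with the isoperimetric inequality is Talenti's
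method \cite{Talenti}. It has been used to compare mass concentrations in Keller--Segel models
\cite{DiazNagai,KimYao}, whose steady states are analogous to non-rotating stars. The scaling and
iteration arguments follow Krasnosel'skii's treatment of monotone operators \cite{Krasnoselskii}.
The closest stellar work is that of Luo and Smoller \cite{LuoSmoller}, who studied the same radial
equation for polytropes and compared its solutions with one another. The new step is the
comparison with non-spherical equilibria. To our knowledge, the bounds
\eqref{eq:main1}--\eqref{eq:main3} have not been proved before.

Section~\ref{sec:base} sets up the reduced model in integral form, and Sec.~\ref{sec:exact} derives
the exact anisotropy. Section~\ref{sec:comp} contains the comparison principle and its diagnostic.
The bounds at arbitrary spin are obtained in Sec.~\ref{sec:bounds}, and the slow-rotation error in
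Sec.~\ref{sec:slow}. Section~\ref{sec:disc} discusses the results and their limits.

\section{Non-rotating and reduced Newtonian white dwarfs}
\label{sec:base}

\subsection{Chandrasekhar equation of state}

With $x=p_F/(m_ec)$ and the usual constants $K$ and $\rho_0$ \cite{Chandra1939}, the density,
pressure and specific enthalpy $H=\int dp/\rho$ are
\begin{equation}
\rho=\rho_0x^3,\qquad p=K\phi(x),\qquad
\phi(x)=\int_0^x\frac{8t^4\,dt}{\sqrt{1+t^2}},\qquad
H=\frac{8K}{\rho_0}\left(\sqrt{1+x^2}-1\right).
\label{eq:eos}
\end{equation}
The excess of the adiabatic index over $4/3$ is measured by
\begin{equation}
\psi(x)\equiv x\phi'(x)-4\phi(x),\qquad
\psi'(x)=\frac{\phi'(x)}{1+x^2}=\frac{8x^4}{(1+x^2)^{3/2}} .
\label{eq:psi}
\end{equation}
Since $\psi(0)=0$ and $\psi'$ is positive and increasing, $\psi(x)/x$ is positive and increasing.
For $0<\lambda<1$ it follows that
\begin{equation}
\lambda^4\phi(x/\lambda)-\phi(x)=\int_\lambda^1t^3\psi(x/t)\,dt
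\ge\frac{1-\lambda^3}{3}\,\psi(x).
\label{eq:stiff}
\end{equation}

\subsection{Structure equations}

The Newtonian anisotropic equations are
\begin{equation}
\frac{dm}{dr}=4\pi r^2\rho,\qquad
\frac{dp}{dr}=-\frac{Gm\rho}{r^2}+\frac{2\Delta}{r}.
\label{eq:aniso}
\end{equation}
For $\Delta=\Delta_{\rm rot}$ the second equation reads $dp/dr=-\rho g$, where
\begin{equation}
g\equiv\frac{Gm}{r^2}-\frac23\Omega^2r=\frac{Gm}{r^2}(1-\chi),\qquad
\chi\equiv\frac{\Omega^2}{2\pi G\bar\rho},\qquad
\bar\rho\equiv\frac{3m}{4\pi r^3}.
\label{eq:g}
\end{equation}
A \emph{reduced model} is a solution with $\Delta=\Delta_{\rm rot}$ and a regular centre, whose
pressure decreases to zero at a finite radius. The case $\Omega=0$ is the static star, which exists
for every mass $0<M<M_{\rm Ch}$ \cite{Chandra1939,LiebYau}.

When the density decreases outward, $\chi$ increases from its central value to its surface value,
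\begin{equation}
\chi_c=\frac{\Omega^2}{2\pi G\rho_c},\qquad
\chi_R=\frac23\epsilon,\qquad \epsilon\equiv\frac{\Omega^2R^3}{GM}.
\end{equation}

\subsection{Integral form}

We use the enclosed mass as the independent variable. A \emph{profile} of mass $M$ is a continuous,
non-increasing density $\rho(m)$ on $[0,M]$, positive for $m<M$, for which
\begin{equation}
r(m)^3=\frac{3}{4\pi}\int_0^m\frac{dm'}{\rho(m')}
\label{eq:rm}
\end{equation}
is finite at $m=M$. Its pressure $p(m)$ follows from Eq.~\eqref{eq:eos}. Define
\begin{equation}
F_\Omega(m,r)=\frac{1}{4\pi r^4}\left(Gm-\frac23\Omega^2r^3\right),\qquad
P_\Omega[r](m)=\int_m^MF_\Omega\big(m',r(m')\big)\,dm' .
\label{eq:P}
\end{equation}
The integral converges because $F_\Omega=O(m^{-1/3})$ at the centre.

A profile is called \emph{upper} for the spin $\Omega$ if $F_\Omega(m,r(m))>0$ on $(0,M)$ and
$p\le P_\Omega[r]$. It is called \emph{lower} if $p\ge P_\Omega[r]$. The reduced models are the
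profiles that are both upper and lower. An upper profile remains upper when $\Omega$ is decreased.

Two properties will be used repeatedly. First, wherever $F_\Omega$ is positive it is a product of
two positive, non-increasing functions of $r$. Hence, if $b$ is an upper profile,
\begin{equation}
0<r\le r_b\quad\Longrightarrow\quad
F_\Omega(m,r)\ge F_\Omega(m,r_b)>0,\qquad P_\Omega[r]\ge P_\Omega[r_b].
\label{eq:mono}
\end{equation}
For the same reason, $P_\Omega$ reverses the order of any two radius functions below $r_b$.
Second, for $\sigma>0$ the rescaled profile $\hat\rho(\sigma^3m)=\rho(m)$ has mass $\sigma^3M$,
the same central density, and
\begin{equation}
\hat r(\sigma^3m)=\sigma r(m),\qquad
P_\Omega[\hat r](\sigma^3m)=\sigma^2P_\Omega[r](m).
\label{eq:scale}
\end{equation}
This rescaling preserves the sign of $F_\Omega$.

\section{Exact rotation-induced anisotropy}
\label{sec:exact}

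\subsection{Radial balance on level surfaces}

By an \emph{equilibrium} we mean a continuous density of compact support such that the region
$D=\{\rho>0\}$ is connected and
\begin{equation}
H+\Phi-\tfrac12\Omega^2\varpi^2={\rm const}\quad\text{in }D .
\label{eq:bern}
\end{equation}
Here $\Omega>0$, $\varpi$ is the distance from the axis, and $\Phi$ is the Newtonian potential of
$\rho$. We write $\rho_c=\max\rho$. Taking the Laplacian gives
\begin{equation}
-\nabla^2H=4\pi G\rho(H)-2\Omega^2\quad\text{in }D,\qquad H=0\quad\text{on }\partial D .
\label{eq:pde}
\end{equation}

Since $\rho(H)$ is analytic for $H>0$, elliptic regularity makes $H$ real analytic in $D$
\cite{Morrey}. Its level sets therefore have zero volume. An analytic function has finitely many
critical values on a compact set \cite{Soucek}, and $\{H\ge t\}$ is compact in $D$ for $t>0$. The
critical levels can thus accumulate only at $t=0$. Every other level, called regular, is a smooth
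closed surface $\Sigma_t$, possibly with several components.

Let $V=4\pi r^3/3$ and $m$ be the volume and mass of $\{H>t\}$. Both are continuous and strictly
decreasing in $t$, and smooth at regular levels. This defines a profile with $dm/dr=4\pi r^2\rho$
and $r(M)=R_{\rm vol}$. At a regular level, Gauss's theorem applied to Eq.~\eqref{eq:pde} and the
coarea formula give
\begin{equation}
\oint_{\Sigma_t}|\nabla H|\,dS=4\pi Gm-2\Omega^2V=4\pi r^2g,\qquad
\oint_{\Sigma_t}\frac{dS}{|\nabla H|}=-\frac{dV}{dt}.
\label{eq:flux}
\end{equation}
Multiplying the two relations and using $dp=\rho\,dt$, we obtain
\begin{equation}
\frac{dp}{dr}=-\frac{\rho g}{\kappa},\qquad
\kappa\equiv\frac{1}{(4\pi r^2)^2}\oint_{\Sigma_t}|\nabla H|\,dS
\oint_{\Sigma_t}\frac{dS}{|\nabla H|}.
\label{eq:kappa}
\end{equation}
The quantity $1/\kappa$ is the factor $f_T$ of Refs.~\cite{KT,EndalSofia}, evaluated on the exact
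level surfaces.

\subsection{Mapping and sign of the shape term}

Comparison with Eq.~\eqref{eq:aniso} gives the exact anisotropy,
\begin{equation}
\Delta=(1+\Lambda)\,\Delta_{\rm rot},\qquad
\Lambda=\frac{1-\chi}{\chi}\left(1-\frac1\kappa\right).
\label{eq:exact}
\end{equation}
The first relation in Eq.~\eqref{eq:flux} shows that $\chi<1$ at regular levels. Since $\chi$
increases outward, $\chi<1$ for all $m<M$. If $A$ is the area of $\Sigma_t$, the Cauchy--Schwarz
and isoperimetric inequalities give
\begin{equation}
\kappa\ge\left(\frac{A}{4\pi r^2}\right)^2\ge1 .
\end{equation}

Equality cannot occur. If $\kappa=1$, then $\Sigma_t$ is a sphere on which $|\nabla H|$ is constant.
The derivative of $H$ along any rotation about the centre of this sphere solves the linearization
of Eq.~\eqref{eq:pde}, with zero Cauchy data on $\Sigma_t$. Being analytic, it vanishes throughout
$D$. Then $\rho$ and $\Phi$ are spherically symmetric, and Eq.~\eqref{eq:bern} would make $\varpi$
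constant on a sphere.

Thus $\Delta>\Delta_{\rm rot}$ at every regular level. Equation~\eqref{eq:kappa} can be written
$dp/dm=-F_\Omega/\kappa$, and integration from the surface gives
\begin{equation}
p(m)<P_\Omega[r](m),\qquad 0\le m<M .
\label{eq:upper}
\end{equation}
Every equilibrium is therefore an upper profile, with strict inequality.

\section{Comparison principle and applicability diagnostics}
\label{sec:comp}

We call a lower profile $a$ \emph{minimal} if $r_a\le r_b$ for every upper profile $b$ with the same
mass and spin. This section gives a criterion for minimality and shows what it implies at fixed
central density.

\subsection{Ordering of radii}

A lower profile $a$ is minimal if
\begin{equation}
\frac{\Omega^2}{2\pi}\int_m^M\frac{dm'}{r_a(m')}<K\psi\big(x_a(m)\big),\qquad 0\le m<M .
\label{eq:S}
\end{equation}
To prove this, let $b$ be an upper profile. The ratio $r_b/r_a$ extends to a positive continuous
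function on $[0,M]$, with value $x_a(0)/x_b(0)$ at $m=0$. Let $\lambda$ be its minimum and suppose
that $\lambda<1$. For $m<M$, Eqs.~\eqref{eq:mono}, \eqref{eq:S} and \eqref{eq:stiff} give in turn
\begin{align}
p_b\le P_\Omega[r_b]\le P_\Omega[\lambda r_a]
&=\lambda^{-4}\left\{P_\Omega[r_a]+(1-\lambda^3)\frac{\Omega^2}{6\pi}\int_m^M\frac{dm'}{r_a}\right\}
\nonumber\\
&<\lambda^{-4}K\left\{\phi(x_a)+\frac{1-\lambda^3}{3}\psi(x_a)\right\}
\le K\phi(x_a/\lambda).
\end{align}
Hence $x_b<x_a/\lambda$ on $[0,M)$. By Eq.~\eqref{eq:rm}, $r_b/r_a>\lambda$ on all of $[0,M]$,
which contradicts the choice of $\lambda$.

Condition~\eqref{eq:S} always holds for $\Omega=0$. Every static star is therefore minimal.

\subsection{Ordering of masses}

Let $a$ be a minimal lower profile, and let $b$ be an upper profile with the same spin and the same
central pressure $p_c$. Suppose that $M_b\le M_a$, and rescale $b$ with
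$\sigma=(M_a/M_b)^{1/3}\ge1$. By Eq.~\eqref{eq:scale} the result is an upper profile of mass $M_a$,
so $r_a\le\hat r_b$. Then
\begin{equation}
p_c\ge P_\Omega[r_a](0)\ge P_\Omega[\hat r_b](0)=\sigma^2P_\Omega[r_b](0)\ge\sigma^2p_c .
\end{equation}
This forces $\sigma=1$ and equality at each step. We conclude that
\begin{equation}
M_b\ge M_a,
\label{eq:massorder}
\end{equation}
and that $M_b>M_a$ if the defining pressure inequality of either profile is strict at $m=0$.

\subsection{An explicit diagnostic}
\label{sec:diag}

Both sides of Eq.~\eqref{eq:S} vanish at the surface of a reduced model. Their derivatives with
respect to $-m$ are $3\chi F_0$ and, by Eq.~\eqref{eq:psi}, $(1-\chi)F_0/(1+x^2)$. It is therefore
sufficient that
\begin{equation}
\frac{3\chi}{1-\chi}\,(1+x^2)<1\qquad\text{for }0<m<M .
\label{eq:pointwise}
\end{equation}
The factor $\chi/(1-\chi)$ is largest at the surface. Appendix~\ref{app:conc} shows that
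$\chi x^2/(1-\chi)$ is largest at the centre when $\chi_R\le1/10$. A reduced model is thus minimal if
\begin{equation}
\epsilon\le\frac{3}{20}\qquad\text{and}\qquad
\mathcal B\equiv\frac{3\chi_R}{1-\chi_R}+\frac{3\chi_cx_c^2}{1-\chi_c}\le1 .
\label{eq:B}
\end{equation}
This test uses only the central density, spin, mass and radius of the reduced model.

\section{Bounds on self-consistent rotating equilibria}
\label{sec:bounds}

\subsection{Sequences at fixed mass}

Let $M<M_{\rm Ch}$, and let the subscript ``st'' denote the static star of mass $M$. Suppose that
an upper profile $b$ with this mass exists for a spin $\Omega>0$. It is also upper for zero spin,
so $r_{\rm st}\le r_b$. Starting from the static star, define profiles by
\begin{equation}
p^{(k+1)}=P_\Omega[r^{(k)}],\qquad r^{(0)}=r_{\rm st},
\label{eq:iter}
\end{equation}
where $r^{(k+1)}$ follows from $p^{(k+1)}$ through Eqs.~\eqref{eq:eos} and \eqref{eq:rm}.

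If $r^{(k)}\le r_b$, Eq.~\eqref{eq:mono} shows that $p^{(k+1)}$ decreases with $m$ and that
$p^{(k+1)}\ge P_\Omega[r_b]\ge p_b$. Thus $r^{(k+1)}\le r_b$, and the iteration is well defined.
The first step gives $p^{(1)}\le P_0[r_{\rm st}]=p^{(0)}$. Since $P_\Omega$ reverses order,
the pressures decrease and the radii increase with $k$.

The integrands in Eqs.~\eqref{eq:rm} and \eqref{eq:P} are bounded by the integrable functions
$1/\rho_b$ and $F_0(m,r_{\rm st})$. By dominated convergence, the limit satisfies
$p_{\rm 1D}=P_\Omega[r_{\rm 1D}]$ and is a reduced model. The iteration does not involve $b$, so the
limit lies inside every upper profile and is minimal. In particular, it is the most compact reduced
model with the given $(M,\Omega)$. For $m<M$,
\begin{equation}
p_{\rm st}>P_\Omega[r_{\rm st}]\ge p_{\rm 1D}\ge P_\Omega[r_b]\ge p_b .
\label{eq:chain}
\end{equation}
When $b$ is an equilibrium, the last inequality is strict by Eq.~\eqref{eq:upper}. This proves the
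first result.

\paragraph{Bound at fixed mass.}
\emph{For every equilibrium with $M<M_{\rm Ch}$ there is a minimal reduced model with the same mass
and spin, and}
\begin{align}
r_{\rm st}(m)&<r_{\rm 1D}(m)<r(m), && 0<m\le M,\nonumber\\
\rho_{\rm st}(m)&>\rho_{\rm 1D}(m)>\rho(m), && 0\le m<M .
\label{eq:fixedM}
\end{align}

The case $m=M$ is Eq.~\eqref{eq:main1}. Uniform rotation at any rate therefore increases the volume
and lowers the maximum density, and it does both by more than the minimal reduced model predicts.
If no reduced model exists for a pair $(M,\Omega)$ with $M<M_{\rm Ch}$, then no equilibrium of any
shape exists for that pair. Taking for $b$ a reduced model of larger spin also shows that
$R_{\rm 1D}(M,\Omega)$ increases strictly with $\Omega$.

\subsection{Sequences at fixed central density}

We now apply Eq.~\eqref{eq:massorder} with a minimal reduced model as $a$ and an equilibrium as $b$.
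The inequality is strict by Eq.~\eqref{eq:upper}.

\paragraph{Bound at fixed central density.}
\emph{Suppose that the reduced model with parameters $(\rho_c,\Omega)$ is minimal, as it is when
Eq.~\eqref{eq:B} holds. Then every equilibrium with maximum density $\rho_c$ and spin at least
$\Omega$ has $M>M_{\rm 1D}(\rho_c,\Omega)$.}

The same argument applies when $b$ is a reduced model of larger spin. Hence $M_{\rm 1D}$ increases
strictly with $f$ while the model remains minimal, as was observed numerically in Ref.~\cite{MTTQ}.

\paragraph{Closed-form bound at all densities.}
Since $\chi\ge\chi_c$, every equilibrium satisfies $p<(1-\chi_c)P_0[r]$ for $m<M$. Rescaling it with
$\sigma=(1-\chi_c)^{1/2}$ gives an upper profile for zero spin, with strict inequality. Comparison
with the static star through Eq.~\eqref{eq:massorder} yields
\begin{equation}
M>M_0(\rho_c)\left(1-\frac{\Omega^2}{2\pi G\rho_c}\right)^{-3/2}.
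\label{eq:closed}
\end{equation}
The same proof gives this bound for every rotating reduced model.

\paragraph{Uniform-core bound at all densities.}
Integrate the reduced equations outward from a radius $r_*>0$, with initial values $\rho=\rho_c$ and
$m=4\pi\rho_cr_*^3/3$. When the pressure decreases to zero, denote the final mass by
$M_{\rm 1D}(\rho_c,\Omega;r_*)$. The ordinary reduced model corresponds to $r_*=0$.

Starting from the profile $\rho^{(0)}$ of any equilibrium, define
\begin{equation}
\rho^{(k+1)}=\min\left\{\rho_c,\ \rho\big(P_\Omega[r^{(k)}]\big)\right\},
\end{equation}
where $\rho(\cdot)$ is the density at the given pressure. Equation~\eqref{eq:upper} gives
$\rho^{(1)}\ge\rho^{(0)}$. By Eq.~\eqref{eq:mono} and induction, the densities increase and the radii
decrease with $k$. The radii remain above $(3m/4\pi\rho_c)^{1/3}$, so dominated convergence applies
again.

For the limit $r^{(\infty)}$, the function $\Pi=P_\Omega[r^{(\infty)}]$ decreases strictly from
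$\Pi(0)\ge P_\Omega[r^{(0)}](0)>p(\rho_c)$ to zero. The density equals $\rho_c$ where
$\Pi\ge p(\rho_c)$, and the reduced equations hold outside this core. The equilibrium therefore has
exactly the mass of a uniform-core model, and
\begin{equation}
M\ge\inf_{r_*>0}M_{\rm 1D}(\rho_c,\Omega;r_*).
\label{eq:core}
\end{equation}
This holds for all densities and spins, including masses above $M_{\rm Ch}$. Each uniform-core model
is itself an upper profile, so no larger bound holds for all upper profiles with the given
$(\rho_c,\Omega)$.

\subsection{Readout for the published sequences}

Table~\ref{tab:readout} applies these results to Tables III and IV of Ref.~\cite{MTTQ}, with
$\rho_0=1.95\times10^6\,{\rm g\,cm^{-3}}$. The entries follow by arithmetic from the published masses
and radii and inherit their numerical accuracy. No new integration is involved. We omit $f=0.25$,
for which Tables I and IV of that paper list different shifts.

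All twelve models have $\epsilon<3/20$, and nine have $\mathcal B<1$. For these nine, the published
one-dimensional mass shift is a lower bound for the full problem.

\begin{table}[h]
\centering
\caption{The diagnostic $\mathcal B$ and the resulting lower bound on $(M-M_0)/M_0$ for any
equilibrium. Entries in parentheses have $\mathcal B>1$ and use Eq.~\eqref{eq:closed}.}
\label{tab:readout}
\begin{tabular}{ccccc}
\hline\hline
 & \multicolumn{2}{c}{$f=0.15$} & \multicolumn{2}{c}{$f=0.35$}\\
$\log_{10}\rho_c$ & $\mathcal B$ & bound [\%] & $\mathcal B$ & bound [\%]\\
\hline
6  & 0.05 & 0.66   & 0.30 & 3.77\\
7  & 0.06 & 0.58   & 0.36 & 3.27\\
8  & 0.09 & 0.45   & 0.52 & 2.56\\
9  & 0.17 & 0.34   & 0.97 & 1.91\\
10 & 0.45 & 0.26   & 2.5  & (0.36)\\
11 & 1.5  & (0.05) & 8.3  & (0.29)\\
\hline\hline
\end{tabular}
\end{table}

\section{Slow-rotation assessment of the reduced-model error}
\label{sec:slow}

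An upper bound on the mass requires information about the shape. We fix $\rho_c$ and consider the
branch of axisymmetric equilibria that starts at the static star. Its existence and first-order
expansion are given in Appendix~\ref{app:branch}.

\subsection{Leading shape term}

Write a level surface as $|\mathbf X|=s(r,\theta)=r(1+\xi)$, where $\mathbf X$ is the position
vector, and let $\langle\cdot\rangle$ be the average over directions. Then
\begin{equation}
\xi=-\tfrac23e(r)P_2(\cos\theta)+o(f^2),
\label{eq:xi}
\end{equation}
where $P_2$ is the Legendre polynomial and the flattening $e>0$ is proportional to $f^2$. The
remainder is uniform, also after applying $r\partial_r$ or $\partial_\theta$.

The definition of $r$ gives $\langle s^3\rangle=r^3$. Hence $\langle s^2s_r\rangle=r^2$ and
$\langle s^2\rangle/r^2=1-\langle\xi^2\rangle-\frac23\langle\xi^3\rangle$, where subscripts denote
derivatives. Equation~\eqref{eq:kappa} then becomes, exactly,
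\begin{equation}
\kappa=\frac{1}{r^2}\left\langle\frac{s^2+s_\theta^2}{s_r}\right\rangle
=1+\frac1{r^2}\left\langle\frac{s_\theta^2+s^2(s_r-1)^2}{s_r}\right\rangle
-2\langle\xi^2\rangle-\frac43\langle\xi^3\rangle .
\end{equation}
There is no term linear in $\xi$, so the first-order figure determines $\kappa$ through order $f^4$.
Using $\langle P_2^2\rangle=1/5$, $\langle(\partial_\theta P_2)^2\rangle=6/5$ and
$\eta\equiv d\ln e/d\ln r$, we find
\begin{equation}
\kappa-1=\frac{4}{45}e^2(\eta^2+2\eta+5)+o(f^4).
\label{eq:kappa2}
\end{equation}
Corrections of this order are familiar from the theory of figures \cite{Zharkov}. Here we need
bounds that hold throughout the star.

\subsection{Uniform bounds on the shape term}

In this subsection $e$, $\eta$, $\chi$ and $u\equiv1-\rho/\bar\rho$ are evaluated on the static
background, so that $\chi(R_0)=\frac23f^2$. The Clairaut--Radau equation and its boundary conditions
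are \cite{Tassoul,Zharkov}
\begin{equation}
r\eta'=6u(\eta+1)-\eta(\eta+5),\qquad \eta(0)=0,\qquad Y(R_0)=1,\qquad
Y\equiv\frac{4e(\eta+2)}{15\chi}.
\label{eq:radau}
\end{equation}
Near the centre $u\propto r^2$, and therefore $\eta\simeq6u/7$. The right-hand side of the
differential equation is positive at $\eta=0$ and negative at $\eta=3$ in the interior. Hence
$0<\eta\le3$ for $0<r\le R_0$.

Equations~\eqref{eq:exact} and \eqref{eq:kappa2} give $\Lambda=\Lambda_0+o(f^2)$ uniformly, where
\begin{equation}
\Lambda_0=\frac54\,Y^2\chi\,j(\eta),\qquad j(\eta)=\frac{\eta^2+2\eta+5}{(\eta+2)^2}.
\end{equation}
The function $j$ decreases strictly from $5/4$ to $4/5$ on $[0,3]$. From Eq.~\eqref{eq:radau} and
$d\ln\chi/d\ln r=3u$,
\begin{equation}
\frac{d\ln Y}{d\ln r}=-\frac{3(1-u)\eta}{\eta+2},\qquad
\frac{d\ln(Y^2\chi)}{d\ln r}=\frac{3(3\eta+2)}{\eta+2}\,(u-u_*),\qquad
u_*\equiv\frac{2\eta}{3\eta+2}.
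\end{equation}
The first relation gives $Y>1$ for $r<R_0$. Since also $\chi>\chi_c$ for $r>0$, we have
$\Lambda_0>\chi_c$ on $[0,R_0]$.

For the upper bound we show that $u>u_*$. This holds near the centre, where $u_*\simeq6u/7$. At a
first interior point with $u=u_*$ we would have $u'\le u_*'$. At such a point, however,
Eq.~\eqref{eq:radau} and Eq.~\eqref{eq:logistic} of Appendix~\ref{app:conc} give
\begin{equation}
ru_*'=\frac{2(1-3\eta)}{3\eta+2}\,u(1-u)<\frac32u(1-u)<ru' .
\end{equation}
No such point exists, so $Y^2\chi$ increases strictly to its surface value $\frac23f^2$. Together
with $j<5/4$ for $r>0$, this yields
\begin{equation}
\chi_c<\Lambda_0(r)<\frac{25}{24}f^2,\qquad 0\le r\le R_0 .
\label{eq:L0}
\end{equation}

\subsection{Two-sided mass estimate}

The function $\Lambda_0/f^2$ is continuous on $[0,R_0]$ and independent of $f$. By
Eq.~\eqref{eq:L0}, there are constants $\chi_c/f^2<c_-<c_+<25/24$ such that
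$c_-f^2<\Lambda<c_+f^2$ throughout the star for small $f$. Set
$\Omega_\pm^2=\Omega^2(1+c_\pm f^2)$. By Eq.~\eqref{eq:exact}, the equilibrium is an upper profile
for $\Omega_-$ and a lower profile for $\Omega_+$, with strict inequalities.

For small $f$, the reduced models with parameters $(\rho_c,\Omega_\pm)$ exist and satisfy
Eq.~\eqref{eq:B}. The equilibrium itself satisfies Eq.~\eqref{eq:S} for the spin $\Omega_+$. Indeed,
differentiating as in Sec.~\ref{sec:diag} reduces this to
$3(1+c_+f^2)\chi(1+x^2)<(1-\chi)/\kappa$, which holds because $\chi=O(f^2)$ and $\kappa\to1$.

We may therefore use Eq.~\eqref{eq:massorder} twice, with the equilibrium first as $b$ and then as
$a$:
\begin{equation}
M_{\rm 1D}(\rho_c,\Omega_-)<M<M_{\rm 1D}(\rho_c,\Omega_+).
\label{eq:bracket}
\end{equation}
The reduced mass is continuously differentiable in $\Omega^2$ near zero, since $\rho(H)$ is $C^1$
and $H$ has a simple zero at the surface. Its slope at $\Omega=0$ is positive by
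Eq.~\eqref{eq:closed}. Thus
\begin{equation}
M_{\rm 1D}(\rho_c,\Omega_\pm)-M_{\rm 1D}(\rho_c,\Omega)
=c_\pm f^2\,\big[M_{\rm 1D}(\rho_c,\Omega)-M_0\big]\,[1+o(1)].
\end{equation}
Substitution in Eq.~\eqref{eq:bracket} gives the last result.

\paragraph{Error of the reduced model.}
\emph{For each $\rho_c$ there is an $f_0>0$ such that Eq.~\eqref{eq:main3} holds on the slowly
rotating branch for $0<f<f_0$. In particular, $M-M_{\rm 1D}$ is positive and exactly of order $f^4$.}

\section{Discussion and conclusions}
\label{sec:disc}

The angle-averaged term $\Delta_{\rm rot}$ is a strict lower bound for the exact effective anisotropy
of a uniformly rotating Newtonian WD. The deformation of the level surfaces always adds support.
This sign turns the reduced model of Ref.~\cite{MTTQ} into a source of rigorous bounds on equilibria
that need never be computed.

At fixed mass the comparison holds for every equilibrium below $M_{\rm Ch}$, up to mass shedding, and
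it orders the radius and density of each shell. At fixed central density the reduced mass is a lower
bound whenever Eq.~\eqref{eq:B} holds. The bounds \eqref{eq:closed} and \eqref{eq:core} hold without
that condition. For slow rotation, the relative error of the mass shift has an explicit upper
coefficient that is the same for all central densities.

The results have three limits. First, Eq.~\eqref{eq:B} becomes restrictive as the adiabatic index
approaches $4/3$. We have not proved $M>M_{\rm 1D}$ for the three entries in parentheses in
Table~\ref{tab:readout}, which include $\rho_c=10^{11}\,{\rm g\,cm^{-3}}$ with $f=0.35$.
Equation~\eqref{eq:core} applies there, but we have not evaluated it. Second, the threshold $f_0$ is
not explicit, so the upper estimate in Eq.~\eqref{eq:main3} is not a certified error bar at a
prescribed spin. Third, the analysis is Newtonian, and the percent-level relativistic corrections
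found at high density in Ref.~\cite{MTTQ} are not included. An explicit upper bound on $\kappa$ at
finite spin would be the natural next step.

\appendix

\section{Central concentration of the reduced models}
\label{app:conc}

Consider a reduced model with $\chi_R\le1/10$, including the static case, and define
\begin{equation}
u=1-\frac{\rho}{\bar\rho},\qquad k=\frac1{1-\chi}\le\frac{10}{9},\qquad
N=-\frac{d\ln x^2}{d\ln r}=\frac{\rho_0}{4K}\,\frac{rg\sqrt{1+x^2}}{x^2}.
\end{equation}
We show that $N>3uk$ for $0<r<R$. Since $d\ln\bar\rho/d\ln r=-3u$ and
$rg\propto r^2\bar\rho(1-\chi)$, differentiation gives
\begin{gather}
ru'=(1-u)\left(\tfrac32N-3u\right),\qquad \frac{d\ln k}{d\ln r}=3u(k-1),
\label{eq:uprime}\\
\frac{d\ln N}{d\ln r}=2-3uk+N-\frac{Nx^2}{2(1+x^2)}>2-3uk+\frac N2 .
\end{gather}
Near the centre $\rho\simeq\rho_c(1-\alpha r^2)$ with $\alpha>0$, so that
$u\simeq\frac25\alpha r^2$ and $N\simeq\frac43\alpha r^2$. Hence
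$N/(3uk)\to\frac{10}{9}(1-\chi_c)>1$. At any point where $N=3uk$,
\begin{equation}
\frac{d}{d\ln r}\ln\frac{N}{3uk}
>2-\frac32uk-(1-u)\left(\frac92k-3\right)-3u(k-1)=5-\frac92k\ge0 .
\end{equation}
The ratio therefore cannot fall to unity, and $N>3uk$ throughout the interior.

For $\Omega>0$ this gives $d\ln(\chi kx^2)/d\ln r=3uk-N<0$, as required in Sec.~\ref{sec:diag}. For
$\Omega=0$, Eq.~\eqref{eq:uprime} gives
\begin{equation}
ru'>\tfrac32u(1-u).
\label{eq:logistic}
\end{equation}

\section{The slowly rotating branch}
\label{app:branch}

We follow the implicit-function construction of Jang and Makino \cite{JangMakino} and record the
regularity needed in Sec.~\ref{sec:slow}. Extend $\rho(H)$ by zero to $H\le0$. Its derivative
$\rho_H$ is then locally H\"older continuous with exponent $1/2$. On the ball $|\mathbf X|\le2R_0$,
consider
\begin{equation}
H(\mathbf X)=H_c+\tfrac12\Omega^2\varpi^2
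+G\int\rho\big(H(\mathbf X')\big)
\left(\frac1{|\mathbf X-\mathbf X'|}-\frac1{|\mathbf X'|}\right)d^3X'
\label{eq:int}
\end{equation}
for continuous functions with axial and equatorial symmetry. For $\Omega=0$ it is solved by the
static enthalpy $H_{\rm st}$, continued outside the star as $GM_0(1/r-1/R_0)$. The right-hand side is
a $C^1$ map whose derivative $\mathcal K$ at $H_{\rm st}$ is compact.

Suppose that $w=\mathcal Kw$. Its monopole solves a homogeneous radial equation, is regular and
vanishes at the centre, and is therefore zero. On a Legendre component with $\ell\ge1$ the operator
acts as
\begin{equation}
(\mathcal K_\ell w_\ell)(r)=\frac{4\pi G}{2\ell+1}\int_0^{R_0}
\frac{r_<^\ell}{r_>^{\ell+1}}\,\rho_H\,w_\ell\,r'^2\,dr' ,
\end{equation}
where $r_<$ and $r_>$ are the smaller and larger of $r$ and $r'$. Integration by parts shows that
$g_0=Gm/r^2$ satisfies $\mathcal K_1g_0=g_0$. For $\ell\ge2$ the kernel of $\mathcal K_\ell$ is
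non-negative and at most $3/5$ of that of $\mathcal K_1$. Hence $\mathcal K_\ell$ is a contraction in
the norm $\sup|w_\ell|/g_0$, which is finite because $w_\ell=O(r)$. Odd $\ell$ are excluded by
symmetry, so $w=0$.

The implicit function theorem now gives a branch
\begin{equation}
H=H_{\rm st}+\Omega^2\,[w_0+w_2P_2(\cos\theta)]+o(\Omega^2),\qquad
w_2=-\tfrac13r^2+\mathcal K_2w_2 ,
\label{eq:exp}
\end{equation}
in the uniform norm. The Neumann series shows that $w_2\le-r^2/3$.

Inserting the expansion in Eq.~\eqref{eq:int} shows that it also holds in $C^1$. The H\"older
continuity of $\rho_H$ then implies that $[\rho(H)-\rho(H_{\rm st})]/\Omega^2$ converges in
$C^\beta$ for $\beta<1/2$. By the Schauder estimate for the Newtonian potential,
Eq.~\eqref{eq:exp} holds in $C^2$.

Finally, $H(0)=H_c$, $\nabla H(0)=0$, and $g_0/r$ is bounded away from zero. For small $\Omega$ the
enthalpy therefore decreases along every ray and changes sign inside the ball, so it defines an
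equilibrium. Solving for its level surfaces and labelling them by volume gives Eq.~\eqref{eq:xi},
uniformly up to the centre, with $e=-3\Omega^2w_2/(2rg_0)>0$. Equation~\eqref{eq:radau} is the
classical differential form of the equation for $w_2$.

\begin{thebibliography}{99}

\bibitem{Chandra1939} S. Chandrasekhar, \emph{An Introduction to the Study of Stellar Structure}
(University of Chicago Press, Chicago, 1939).
\bibitem{LiebYau} E. H. Lieb and H.-T. Yau, Commun. Math. Phys. \textbf{112}, 147 (1987).
\bibitem{Hermes} J. J. Hermes \emph{et al.}, Astrophys. J. Suppl. \textbf{232}, 23 (2017).
\bibitem{Kilic} M. Kilic \emph{et al.}, Astrophys. J. Lett. \textbf{923}, L6 (2021).
\bibitem{James} R. A. James, Astrophys. J. \textbf{140}, 552 (1964).
\bibitem{Hachisu} I. Hachisu, Astrophys. J. Suppl. \textbf{61}, 479 (1986).
\bibitem{Milne} E. A. Milne, Mon. Not. R. Astron. Soc. \textbf{83}, 118 (1923).
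\bibitem{Chandra1933} S. Chandrasekhar, Mon. Not. R. Astron. Soc. \textbf{93}, 390 (1933).
\bibitem{Hartle} J. B. Hartle, Astrophys. J. \textbf{150}, 1005 (1967).
\bibitem{Zharkov} V. N. Zharkov and V. P. Trubitsyn, \emph{Physics of Planetary Interiors}
(Pachart, Tucson, 1978).
\bibitem{Boshkayev} K. Boshkayev, J. A. Rueda, R. Ruffini, and I. Siutsou, Astrophys. J.
\textbf{762}, 117 (2013).
\bibitem{KT} R. Kippenhahn and H.-C. Thomas, in \emph{Stellar Rotation}, edited by A. Slettebak
(Reidel, Dordrecht, 1970), p.~20.
\bibitem{EndalSofia} A. S. Endal and S. Sofia, Astrophys. J. \textbf{210}, 184 (1976).
\bibitem{Staelen} C. Staelen and J.-M. Hur\'e, arXiv:2311.05260; see also arXiv:2402.08386.
\bibitem{AuchmutyBeals} J. F. G. Auchmuty and R. Beals, Arch. Ration. Mech. Anal. \textbf{43}, 255
(1971).
\bibitem{JangMakino} J. Jang and T. Makino, J. Differ. Equations \textbf{266}, 3942 (2019),
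arXiv:1712.05241.
\bibitem{StraussWu} W. A. Strauss and Y. Wu, \emph{Rapidly rotating white dwarfs}, arXiv:1907.13155.
\bibitem{FriedmanTurkington} A. Friedman and B. Turkington, J. Differ. Equations \textbf{42}, 414
(1981).
\bibitem{ChanilloLi} S. Chanillo and Y. Y. Li, Commun. Math. Phys. \textbf{166}, 417 (1994).
\bibitem{Wang} Y. Wang, \emph{Slow uniform rotation reduces the critical adiabatic exponent for the
stability of gaseous stars}, arXiv:2608.20764.
\bibitem{ChengLinWang} M. Cheng, Z. Lin, and Y. Wang, \emph{Secular instability and the turning-point
principle for rigidly rotating viscous stars}, arXiv:2609.10098.
\bibitem{MTTQ} A. Muratkhan, A. Taukenova, S. Toktarbay, and H. Quevedo, \emph{Rotation-induced
effective anisotropy in white dwarfs as a Newtonian benchmark with relativistic scale assessment},
arXiv:2604.27956.
\bibitem{Tassoul} J.-L. Tassoul, \emph{Theory of Rotating Stars} (Princeton University Press,
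Princeton, 1978).
\bibitem{Talenti} G. Talenti, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3}, 697 (1976).
\bibitem{DiazNagai} J. I. D\'iaz and T. Nagai, Adv. Math. Sci. Appl. \textbf{5}, 659 (1995).
\bibitem{KimYao} I. Kim and Y. Yao, SIAM J. Math. Anal. \textbf{44}, 568 (2012), arXiv:1102.0092.
\bibitem{Krasnoselskii} M. A. Krasnosel'skii, \emph{Positive Solutions of Operator Equations}
(Noordhoff, Groningen, 1964).
\bibitem{LuoSmoller} T. Luo and J. Smoller, Arch. Ration. Mech. Anal. \textbf{173}, 345 (2004).
\bibitem{Morrey} C. B. Morrey, Am. J. Math. \textbf{80}, 198 (1958).
\bibitem{Soucek} J. Sou\v{c}ek and V. Sou\v{c}ek, Comment. Math. Univ. Carolin. \textbf{13}, 45
(1972).

\end{thebibliography}

\end{document}
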